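\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\numb}{\mathbf{N}}
\newcommand{\plan}{\mathcal{P}}
\newcommand{\bup}[2]{#1\{#2\}}

\title{A short count of paths, cycles and blow-ups in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\numb_\plan(n,H)$ for the largest number of copies of $H$ that a planar graph with $n$ vertices can contain.
We give a short, self-contained proof of the theorem of Cox and Martin on odd paths, and of the stronger estimate $\numb_\plan(n,P_{2m+1})=4m(n/m)^{m+1}+O(n^m)$ due to Liu and Wu.
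Each vertex selects its two neighbors of largest degree.
Few paths depart from this selection, and the others are counted by the AM--GM inequality.
The same rule gives $\numb_\plan(n,C_{2m})=(n/m)^m+O(n^{m-1})$ for $m\geq3$, and an analogous estimate for the $1$-subdivision of $K_4$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and the path $P_t$, the cycle $C_t$ and the clique $K_t$ each have $t$ vertices.
We write $\numb(G,H)$ for the number of subgraphs of $G$ isomorphic to $H$, and $\numb_\plan(n,H)$ for its maximum over planar graphs $G$ with $n$ vertices.

The first results on this function are those of Hakimi and Schmeichel~\cite{HS} for cycles and of Alon and Caro~\cite{AC} for $K_{2,k}$.
Huynh, Joret and Wood~\cite{HJW} found its order of magnitude for every $H$.
For paths of odd order, Ghosh et al.~\cite{Gh} conjectured that
\begin{equation}\label{eq:ghosh}
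    \numb_\plan(n,P_{2m+1})=4m\Bigl(\frac nm\Bigr)^{m+1}+O(n^m)\qquad\text{for every }m\geq2,
\end{equation}
and they settled the case $m=2$.
Our subject is the following theorem.

\begin{theorem}[Cox--Martin~\cite{CM}]\label{thm:CM}
We have $\numb_\plan(n,P_7)=\frac4{27}n^4+O(n^{4-1/5})$, and for each $m\geq4$,
\[
    \numb_\plan(n,P_{2m+1})\leq\frac{n^{m+1}}{2\,(m-1)!}+O(n^{m+4/5}).
\]
\end{theorem}

Cox and Martin reduce the count to an optimization problem on weighted graphs, which they solve for $m=3$ and estimate for larger $m$.
Their upper bounds hold more generally for $K_{3,3}$-free graphs whose subgraphs have bounded average degree.
Cohen Antonir and Shapira~\cite{CAS} determined the leading coefficient up to an absolute factor, and Liu and Wu~\cite{LW} recently proved \eqref{eq:ghosh} in full.
We give one short argument that covers all of these bounds.

\begin{theorem}\label{thm:paths}
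Let $m\geq2$ and let $G$ be a graph with $n$ vertices.
\begin{enumerate}
    \item[(a)] If $G$ is $K_{3,3}$-free and has at most $Cn$ edges, then
    \[
        \numb(G,P_{2m+1})\leq4m(n/m)^{m+1}+m(2Cn)^{m+2/3}.
    \]
    \item[(b)] If $G$ is planar, then
    \[
        \numb(G,P_{2m+1})\leq4m(n/m)^{m+1}+8m(6n)^m.
    \]
\end{enumerate}
\end{theorem}

Together with the usual construction, part (a) gives Theorem~\ref{thm:CM} in the generality just described, and part (b) gives \eqref{eq:ghosh}.
\medskip

The closest earlier proof, and the simplest we know of, is that of Liu and Wu.
They use Hakimi's orientation theorem to orient the bipartite double cover of $G$ with out-degrees at most $2$ on one side and $6$ on the other, and they classify the lifted paths by their sources.
They then prove a weighted inequality by means of a rescaled bound on rooted paths, an auxiliary graph with pendant vertices, and a one-variable maximization.

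Like them, we attach at most two neighbors to each vertex, and we arrive at the same weighted sum.
Our main point is that an explicit rule suffices: \emph{take the two neighbors of largest degree}.
This removes the double cover, the orientation theorem and the analysis of sources.
For Theorem~\ref{thm:CM}, the rule is justified by the inequality $\min\{i^2,D/i\}\leq D^{2/3}$, without the degree threshold and graph modifications of~\cite{CM}.
To bound the weighted sum we borrow two ideas: the rooted-path bound of~\cite{Lv,CAS}, which we reprove, and the symmetrization of the two ends of the path from~\cite{LW}.
One application of AM--GM then replaces the rescaling, the auxiliary graph and the maximization.
\medskip

The rule also handles the other graphs for which~\cite{CM} is best known.
The \emph{$k$-edge-blow-up} $\bup Hk$ is obtained from $H$ by replacing each edge with $k$ internally disjoint paths of length two.
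For instance, $\bup{C_m}1=C_{2m}$.

\begin{theorem}\label{thm:blowups}
Let $H$ be a cycle or $K_4$, let $h=|E(H)|$ and let $k\geq1$. Then
\[
    \numb_\plan(n,\bup Hk)=\frac1{(k!)^h}\Bigl(\frac nh\Bigr)^{kh}+O(n^{kh-1}).
\]
In particular, $\numb_\plan(n,C_{2m})=(n/m)^m+O(n^{m-1})$ for every $m\geq3$.
\end{theorem}

This contains Theorems 1.2 and 1.5 of~\cite{CM}, which concern even cycles, $\bup{K_3}k$ and $\bup{K_4}k$.
The leading terms are known from~\cite{CM} and the work of Lv et al.~\cite{Lv}.
To our knowledge the error terms are new, although for even cycles in \emph{triangle-free} planar graphs Lou et al.~\cite{Lou} have found the exact maximum for large $n$.
\medskip

Section~\ref{sec:reduce} introduces the rule and proves three reduction lemmas.
These are applied to paths in Section~\ref{sec:paths} and to cycles and blow-ups in Section~\ref{sec:blowups}, and Section~\ref{sec:remarks} collects some remarks.
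\emph{The proof of Theorem~\ref{thm:CM} consists only of Proposition~\ref{prop:B}(a), Lemma~\ref{lem:path} and Section~\ref{sec:paths}.}

\subsection{Notation and preliminaries}

Throughout, $G=(V,E)$ has $n$ vertices and $D=2|E|$.
Thus $D$ is both the sum of the degrees and the number of ordered pairs of adjacent vertices.
The set of $m$-tuples of distinct vertices is $(V)_m$, and $\delta(H)$ is the minimum degree of $H$.
Implied constants do not depend on $n$ or $G$.

A \emph{weighting} $w$ assigns a nonnegative real number to each unordered pair of distinct vertices.
The weight of a subgraph of the complete graph on $V$ is the product of the weights of its edges.
We write $\beta(w;H)$ for the sum of the weights of all copies of $H$ in this complete graph.

We use three standard facts about planar graphs: they contain no $K_{3,3}$, they have at most $3t$ edges on $t$ vertices, and the bipartite ones have at most $2t$ edges on $t$ vertices.

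\section{The reduction lemmas}\label{sec:reduce}

\begin{defn}\label{def:select}
List the vertices of $G$ as $u_1,\dots,u_n$ in order of non-increasing degree.
Each vertex \emph{selects} the first two of its neighbors in this list, or all of its neighbors if it has fewer than two.
Let
\begin{itemize}
    \item $a(v)$ be the number of neighbors of $v$ that select $v$,
    \item $b(v)$ be the number of neighbors of $v$ that do not select $v$, and
    \item $w(uv)$ be the number of vertices that select both $u$ and $v$.
\end{itemize}
Finally, put $B=\sum_v b(v)\deg(v)$.
\end{defn}

Since no vertex selects more than two others, $\sum_v a(v)\leq2n$ and the weighting $w$ has total at most $n$.
The quantity $B$ controls all of our error terms.

\begin{prop}\label{prop:B}
\textup{(a)} If $G$ is $K_{3,3}$-free, then $B\leq D^{5/3}$.
\textup{(b)} If $G$ is planar, then $B\leq8D$.
\end{prop}

Part (b) is similar in spirit to the bound of Chiba and Nishizeki~\cite{CN} on $\sum_{uv\in E}\min\{\deg(u),\deg(v)\}$, which we do not use.

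The next three lemmas hold for every graph $G$.
Their main terms are unnormalized versions of the weighted sums introduced in~\cite{CM}.

\begin{lemma}[Odd paths]\label{lem:path}
For $m\geq2$ we have $\numb(G,P_{2m+1})\leq\frac12\rho+mBD^{m-1}$, where
\[
    \rho=\sum_{(v_1,\dots,v_m)\in(V)_m}a(v_1)\,w(v_1v_2)\cdots w(v_{m-1}v_m)\,a(v_m).
\]
\end{lemma}

\begin{lemma}[Edge-blow-ups]\label{lem:blowup}
If $H$ has $h$ edges and $k\cdot\delta(H)\geq3$, then
\[
    \numb(G,\bup Hk)\leq\frac{\beta(w;H)^k}{(k!)^h}+2khBD^{kh-2}.
\]
\end{lemma}

\begin{lemma}[Even cycles]\label{lem:cycle}
For $m\geq3$ we have $\numb(G,C_{2m})\leq\beta(w;C_m)+(2B+4D)^2D^{m-3}$.
\end{lemma}

\subsection{Proofs of the reduction lemmas}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
(a) A neighbor of $u_i$ that does not select $u_i$ is adjacent to two of $u_1,\dots,u_{i-1}$.
Any three vertices have at most two common neighbors, so $b(u_i)\leq2\binom{i-1}2\leq i^2$.
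Also $b(u_i)\leq\deg(u_i)\leq D/i$.
Hence $b(u_i)\leq\min\{i^2,D/i\}\leq D^{2/3}$, and so $B\leq D^{2/3}\cdot D$.
\medskip

(b) For an integer $t\geq1$, let $S_t=\{v:\deg(v)\geq t\}$.
This is an initial segment of the list, so a vertex with $j$ neighbors in $S_t$ fails to select exactly $\max\{j-2,0\}$ of them.
Let $T$ be the set of vertices outside $S_t$ with at least three neighbors in $S_t$.
There are at most $3|S_t|$ edges inside $S_t$ and at most $2|S_t|+2|T|$ edges between $S_t$ and $T$.
Therefore
\[
    \sum_{v\in S_t}b(v)\leq\sum_{x\in S_t}|N(x)\cap S_t|+\sum_{x\in T}\bigl(|N(x)\cap S_t|-2\bigr)\leq6|S_t|+2|S_t|.
\]
Each vertex $v$ lies in exactly $\deg(v)$ of the sets $S_t$, so summing over $t$ gives $B\leq8D$.
\end{proof}

\paragraph{Odd paths.}
\begin{proof}[Proof of Lemma~\ref{lem:path}]
We count paths as sequences $(x_0,v_1,x_1,\dots,v_m,x_m)$, so that each is counted twice.
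At most $\rho$ of these sequences have every $v_i$ selected by both $x_{i-1}$ and $x_i$.

In any other sequence, some $v_i$ is not selected by at least one of $x_{i-1},x_i$.
There are $m$ choices for $i$ and at most $2B$ choices for the triple $(x_{i-1},v_i,x_i)$.
The remaining vertices form the $m-1$ edges $x_{j-1}v_j$ for $j<i$ and $v_jx_j$ for $j>i$, and each of these has at most $D$ choices.
Thus $2\,\numb(G,P_{2m+1})\leq\rho+2mBD^{m-1}$.
\end{proof}

\paragraph{Edge-blow-ups.}
\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
Call the $kh$ vertices of $\bup Hk$ outside $V(H)$ its \emph{middle} vertices.
An embedding $g$ of $\bup Hk$ in $G$ is \emph{good} if $g(z)$ selects $g(p)$ whenever $z$ is a middle vertex and $p$ is one of its two neighbors.
Letting $H'$ range over the copies of $H$ in the complete graph on $V$, the number of images of good embeddings is at most
\[
    \sum_{H'}\prod_{e\in E(H')}\binom{w(e)}k\leq\frac{\beta(w;H)^k}{(k!)^h}.
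\]

Now fix one of the $2kh$ pairs $(z,p)$, and count the embeddings in which $g(z)$ does not select $g(p)$.
Once $g$ is fixed on $V(H)$, there are at most $b(g(p))$ choices for $g(z)$.
As in~\cite{CM}, any other middle vertex, with neighbors $q$ and $q'$, has at most $\sqrt{\deg(g(q))\deg(g(q'))}$ possible images.
For $q\in V(H)$, let $c_q$ be half the number of its neighbors in $\bup Hk$ other than $z$.
Then $c_q\geq(k\delta(H)-1)/2\geq1$ and $\sum_qc_q=kh-1$.
The number of these embeddings is therefore at most
\[
    \Bigl(\sum_{v\in V}b(v)\deg(v)^{c_p}\Bigr)\prod_{q\neq p}\Bigl(\sum_{v\in V}\deg(v)^{c_q}\Bigr)
    \leq BD^{c_p-1}\prod_{q\neq p}D^{c_q}=BD^{kh-2}.\qedhere
\]
\end{proof}

\paragraph{Even cycles.}
The search for two positions at distance three below is adapted from the two-coloring argument in~\cite{CM}.

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Call a path $(x,v,y)$ \emph{rare} if one of $x,y$ does not select $v$, or if $v$ selects one of $x,y$.
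There are at most $2B+4D$ rare triples.
Given a cycle $z_0z_1\cdots z_{2m-1}$, with indices taken modulo $2m$, mark $z_i$ if $(z_{i-1},z_i,z_{i+1})$ is rare.
Every edge of the cycle has a marked end: if $z_i$ selects $z_{i+1}$ then $z_i$ is marked, and otherwise $z_{i+1}$ is.

If no two consecutive vertices are marked, then marked and unmarked vertices alternate, and each marked vertex selects both of its neighbors on the cycle.
There are at most $\beta(w;C_m)$ such cycles.

Otherwise we may assume that $z_0$ and $z_1$ are marked.
One of $z_3,z_4$ is also marked, so $z_i$ and $z_{i+3}$ are both marked for some $i$.
The vertices of the cycle then split into two consecutive rare triples followed by $m-3$ edges.
This leaves at most $(2B+4D)^2D^{m-3}$ possibilities.
\end{proof}

\section{Odd paths}\label{sec:paths}

It remains to bound $\rho$.
Given a weighting, let $R_j(v)$ be the sum of the weights of the $j$-edge paths that start at $v$.
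In particular $R_0(v)=1$, and we read $(s/j)^j$ as $1$ when $j=0$.
The following bound appears in~\cite[Lemma 4]{Lv} and~\cite[Lemma 2.5]{CAS}.

\begin{lemma}\label{lem:rooted}
If a weighting has total at most $s$, then $R_j(v)\leq(s/j)^j$ for all $v$ and all $j\geq0$.
\end{lemma}
\begin{proof}
Let $j\geq1$, and let $\alpha$ be the total weight of the pairs containing $v$.
After its first edge, a path from $v$ stays in $V\setminus\{v\}$, where the total weight is at most $s-\alpha$.
By induction and AM--GM,
\[
    R_j(v)\leq\alpha\Bigl(\frac{s-\alpha}{j-1}\Bigr)^{j-1}\leq\Bigl(\frac sj\Bigr)^j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $w$ be the weighting of Definition~\ref{def:select}.
Following~\cite{LW}, we use $a(v_1)a(v_m)\leq\frac12\bigl(a(v_1)^2+a(v_m)^2\bigr)$ and reversal of paths to get $\rho\leq\sum_va(v)^2R_{m-1}(v)$.

The pairs containing $v$ have total weight at most $a(v)$.
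The pairs avoiding $v$ have total weight at most $n-a(v)$, because a vertex that selects such a pair does not select $v$.
Applying Lemma~\ref{lem:rooted} in $V\setminus\{v\}$, and then AM--GM, gives
\[
    a(v)^2R_{m-1}(v)\leq4a(v)\cdot\Bigl(\frac{a(v)}2\Bigr)^2\Bigl(\frac{n-a(v)}{m-2}\Bigr)^{m-2}\leq4a(v)\Bigl(\frac nm\Bigr)^m.
\]
(For $m=2$, the last step is just $a(v)\leq n$.)
Since $\sum_va(v)\leq2n$, we have $\rho\leq8n(n/m)^m$.
By Lemma~\ref{lem:path}, every graph $G$ therefore satisfies
\[
    \numb(G,P_{2m+1})\leq4m\Bigl(\frac nm\Bigr)^{m+1}+mBD^{m-1}.
\]
Both parts now follow from Proposition~\ref{prop:B}, with $D\leq2Cn$ in (a) and $D\leq6n$ in (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CM} and of \eqref{eq:ghosh}]
The lower bound is the construction of~\cite{Gh}.
For $m\geq3$, take the planar graph $\bup{C_m}\ell$ with $\ell=\lfloor n/m\rfloor-1$, and add isolated vertices to reach $n$ vertices.
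To form a path $(x_0,v_1,x_1,\dots,v_m,x_m)$, let $v_1,\dots,v_m$ run around $C_m$ in one of $2m$ ways.
There are then $\ell$ choices for each of $x_1,\dots,x_{m-1}$, and at least $2\ell-2$ for each of $x_0,x_m$.
This gives at least
\[
    m\ell^{m-1}(2\ell-2)^2=4m(n/m)^{m+1}-O(n^m)
\]
copies of $P_{2m+1}$.
For $m=2$, the graph $K_{2,n-2}$ has $(n-2)(n-3)(n-4)$ copies of $P_5$.

With Theorem~\ref{thm:paths}(b), this proves \eqref{eq:ghosh}.
Theorem~\ref{thm:CM} needs only part (a), with $C=3$.
Indeed, the coefficient $4m^{-m}$ equals $4/27$ when $m=3$, and for $m\geq4$ it is at most $1/(2(m-1)!)$ because $m^m\geq m^2(m-1)!\geq8(m-1)!$.
\end{proof}

\section{Edge-blow-ups and even cycles}\label{sec:blowups}

The next inequality is due to Lv et al.~\cite{Lv} for cycles of arbitrary length and to Cox and Martin~\cite{CM} for $C_3$, $C_4$ and $K_4$.
As in those papers, we begin with the first-order condition at a maximum.
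We then finish by counting the edges of positive weight at a single vertex.

\begin{lemma}\label{lem:beta}
Let $H$ be a cycle or $K_4$, with $h$ edges.
Every weighting $w$ of total $s$ satisfies $\beta(w;H)\leq(s/h)^h$.
\end{lemma}
\begin{proof}
By homogeneity and compactness, we may assume that $s=1$ and that $w$ maximizes $\beta=\beta(w;H)$ among weightings of $V$ with total $1$.
Let $F$ be the graph formed by the pairs of positive weight.
Weight can be moved in either direction between two edges of $F$, so the partial derivatives $\partial_e\beta$ with $e\in E(F)$ are all equal.
Their common value is $h\beta$, since $\sum_ew(e)\,\partial_e\beta=h\beta$.

The graph $H$ is connected and $r$-regular, with $r=2$ or $r=3$.
If $F$ has maximum degree at most $r$, then each copy of $H$ in $F$ is a component of $F$.
Let $s_i$ be the sum of the edge weights in the $i$th copy.
Then $\sum_is_i\leq1$, and AM--GM gives $\beta\leq\sum_i(s_i/h)^h\leq h^{-h}$.

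Otherwise some vertex $v$ has at least $r+1$ neighbors in $F$, and so
\[
    (r+1)h\beta\leq\sum_{u\neq v}\partial_{uv}\beta.
\]
If $H=C_h$, the right side equals $R_{h-1}(v)$.
By Lemma~\ref{lem:rooted}, this is at most $(h-1)^{-(h-1)}<3h^{-(h-1)}$, and hence $\beta<h^{-h}$.

If $H=K_4$, let $\alpha$ be the total weight of the pairs containing $v$.
A triangle $xyz$ avoiding $v$ contributes to the right side its own weight multiplied by
\[
    w(vx)w(vy)+w(vy)w(vz)+w(vz)w(vx)\leq\alpha^2/3.
\]
By the case $H=C_3$ and AM--GM,
\[
    24\beta\leq\frac{\alpha^2}3\Bigl(\frac{1-\alpha}3\Bigr)^3=\frac43\Bigl(\frac\alpha2\Bigr)^2\Bigl(\frac{1-\alpha}3\Bigr)^3\leq\frac43\cdot5^{-5}.
\]
Thus $\beta\leq1/56250<6^{-6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowups}]
If $G$ is planar, then $D\leq6n$ and $B\leq48n$, while Lemma~\ref{lem:beta} gives $\beta(w;H)\leq(n/h)^h$.
The upper bound follows from Lemma~\ref{lem:cycle} when $H$ is a cycle and $k=1$, and from Lemma~\ref{lem:blowup} in every other case.
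For the lower bound, the planar graph $\bup H\ell$ with $\ell=\lfloor(n-|V(H)|)/h\rfloor$ has at most $n$ vertices and at least $\binom\ell k^h$ copies of $\bup Hk$.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\paragraph{Other surfaces.}
On a surface of Euler genus $\gamma$, the two edge bounds become $3t+3\gamma$ and $2t+2\gamma$.
The proof of Proposition~\ref{prop:B}(b) then gives $B\leq8(\gamma+1)D$.
Hence \eqref{eq:ghosh} and Theorem~\ref{thm:blowups} hold on every fixed surface, with error terms of the same order.

\paragraph{Other blow-ups.}
In the proof of Lemma~\ref{lem:blowup}, the image of a good embedding is determined by the set of images of its middle vertices.
It follows that $\numb_\plan(n,\bup Hk)\leq\binom n{kh}+O(n^{kh-1})$ whenever $k\cdot\delta(H)\geq3$, which contains Theorem 1.6 of~\cite{CM}.
Cox and Martin conjecture a reduction lemma under the weaker hypothesis $k\cdot\delta(H)\geq2$.
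Our argument for blow-ups does not reach that case, since an exponent $c_q$ can then be $1/2$.

\paragraph{Even paths.}
Ghosh et al.~\cite{Gh} also conjecture an asymptotic formula for $\numb_\plan(n,P_{2m+2})$, which we do not address.
It would be interesting to know whether Definition~\ref{def:select} leads to an equally short reduction for that problem.

\end{document}
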